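\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Efficient Approximation Schemes and Lower Bounds\\ for Scheduling with Class Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Class Constrained Scheduling, every job belongs to a class, a machine may serve only a limited number of classes, and the makespan is to be minimized. Jansen, Lassota and Maack gave a PTAS for each of the splittable, preemptive and non-preemptive cases. They asked for efficient schemes (EPTASs), and about limits that depend on the machine. We give an EPTAS for all three cases, with arbitrary machine-dependent limits.

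The splittable and preemptive cases take time $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$, and the power of $1/\eps$ is optimal under the Exponential Time Hypothesis (ETH). The non-preemptive case takes time $2^{O(\eps^{-3}\log^4(1/\eps))}|I|^{O(1)}$, or alternatively $|I|^{O(\eps^{-1}\log(1/\eps))}$. Under the ETH this case is strictly harder than the other two: it has no scheme with running time $2^{o(1/\eps^2)}|I|^{o(1/\eps)}$, even with two classes per machine. In particular, the exponent of the alternative scheme is optimal up to the factor $\log(1/\eps)$.
\end{abstract}

\section{Introduction}

Suppose that every job needs a resource, such as a locally stored database, and that a machine has room for only a few resources. Makespan minimization under this restriction is called Class Constrained Scheduling (CCS).

An instance $I$ has $n$ jobs with positive integer processing times $p_j$, partitioned into $C$ nonempty classes. There are $m$ machines of equal speed. Machine $i$ has $c_i\ge1$ \emph{class slots}, which means that it may process jobs from at most $c_i$ classes. The machines may be listed by giving each slot number with its multiplicity in binary. We assume $\sum_i c_i\ge C$, as otherwise there is no schedule. The problem has three variants.
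\begin{itemize}
\item \emph{Splittable case:} A job may be divided among the machines arbitrarily. The makespan is the largest machine load.
\item \emph{Preemptive case:} Jobs may be divided, but the pieces receive starting times. Two pieces may not overlap in time if they share a job or a machine. The makespan is the last completion time.
\item \emph{Non-preemptive case:} Each job goes to a single machine. The makespan is the largest load.
\end{itemize}

We write $\OPT$ for the optimal makespan, $P_u$ for the total processing time of class $u$, $P=\sum_uP_u$, and $|I|$ for the encoding length. Further, $x^+=\max\{x,0\}$ and $[k]=\{1,\dots,k\}$. An approximation scheme receives $I$ and $\eps\in(0,1/2]$ and returns a schedule of makespan at most $(1+\eps)\OPT$. It is a PTAS if its running time is polynomial for each fixed $\eps$, and an EPTAS if its running time is $f(1/\eps)|I|^{O(1)}$.

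\subsection*{Related Work and Our Results}

Shachnai and Tamir~\cite{ShachnaiTamir} gave a PTAS for a constant number of classes. Jansen, Lassota and Maack~\cite{JLM} removed this assumption for all three variants, with all $c_i$ equal. The degree of their polynomials depends on $\eps$ because the slot number is a coefficient of their integer programs. They left open the existence of EPTASs and the case of unequal $c_i$.

EPTASs are known in two special cases. Chen, Jansen, Luo and Zhang~\cite{CJLZ} treat the non-preemptive case with one job per class and arbitrary $c_i$. The splittable case with equal $c_i$ is the dual of splittable bin packing with a cardinality constraint. For it, Jaykrishnan and Levin~\cite{JL} gave an EPTAS whose analysis yields a doubly exponential dependence on $1/\eps$. Without class constraints ($P\|C_{\max}$), Jansen~\cite{Jansen} recently obtained the running time $2^{O(\eps^{-1}\log(1/\eps))}+O(n)$, and Chen, Jansen and Zhang~\cite{CJZ} showed that the power of $1/\eps$ cannot be lowered under the ETH.

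Our algorithms allow arbitrary $c_i$, and our lower bounds hold for equal $c_i$. In the table, factors $|I|^{O(1)}$ are omitted and $\gamma>0$ is any constant.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Case & \cite{JLM}, equal $c_i$ & This paper & Excluded by the ETH\\
\midrule
splittable & $n^{O(\eps^{-4}\log(1/\eps))}$ & $2^{O(\eps^{-1}\log^2(1/\eps))}$ & $2^{O((1/\eps)^{1-\gamma})}$\\
preemptive & $n^{2^{O(\eps^{-2})}}$ & $2^{O(\eps^{-1}\log^2(1/\eps))}$ & $2^{O((1/\eps)^{1-\gamma})}$\\
non-preemptive & $n^{O(\eps^{-8}\log(1/\eps))}$ & $2^{O(\eps^{-3}\log^4(1/\eps))}$ & $2^{o(1/\eps^2)}$\\
 & & $n^{O(\eps^{-1}\log(1/\eps))}$ & $n^{o(1/\eps)}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{itemize}
\item Theorems~\ref{thm:split}, \ref{thm:nonpre} and~\ref{thm:pre} give the upper bounds and answer both questions of~\cite{JLM}.
\item Theorems~\ref{thm:lb1} and~\ref{thm:lb2} give the lower bounds. Under the ETH, the latter separates non-preemptive CCS from $P\|C_{\max}$.
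\item The power of $1/\eps$ is tight in three of the four rows. For the non-preemptive EPTAS we do not determine it: it lies between $2$ and $3$.
\end{itemize}

The main algorithmic step is to eliminate the small classes from the integer program. Up to a small error, they fit into the remaining slots and space exactly when a family of majorization-type inequalities holds. We put these inequalities into a form in which the exact slot numbers affect only the right-hand sides, and then compress them into $O(\eps^{-1}\log(1/\eps))$ rows.

Several ingredients come from earlier work. The use of modules, configurations and $N$-fold programs for CCS, and the grouping of short jobs by LP rounding, follow~\cite{JLM}. Cutting up long splittable classes follows~\cite{JL}, and the rounding grid is that of~\cite{BDJR}. Our main reduction realizes in a schedule the doubling chains known from lower bounds for $N$-fold programs~\cite{HKKLL,RW}.

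\subsection*{Structure of the Document}

Section~\ref{sec:ip} states the two integer programming results that we use. Section~\ref{sec:pack} solves a packing problem common to all variants, and Section~\ref{sec:eptas} derives the schemes from it. The lower bounds are in Section~\ref{sec:lb}, and open questions in Section~\ref{sec:open}.

\section{Integer Linear Programming}\label{sec:ip}

In both theorems the data are integral, $\Delta\ge2$ bounds the absolute values of the matrix entries, and the algorithm finds a solution or reports that there is none.

\begin{theorem}[Eisenbrand and Weismantel~\cite{EW}]\label{thm:ew}
A system $Ax=b$, $x\in\Z_{\ge0}^{\nu}$, with $r$ rows can be solved in time $(r\Delta)^{O(r)}(\nu+\|b\|_\infty)^{O(1)}$.
\end{theorem}

An \emph{$N$-fold program} has variable vectors $x^{(1)},\dots,x^{(N)}\in\Z^{\nu}$, called \emph{bricks}, with finite lower and upper bounds. It has $r$ global equations $\sum_uA_ux^{(u)}=b$ and, for each $u$, $s$ local equations $B_ux^{(u)}=b^{(u)}$.

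\begin{theorem}[Jansen, Lassota and Rohwedder~\cite{JLR}]\label{thm:nfold}
An $N$-fold program of encoding length $L$ can be solved in time $(rs\Delta)^{O(r^2s+s^2)}L^{O(1)}$.
\end{theorem}

\section{Packing Items into Class Slots}\label{sec:pack}

The part of a class that runs on one machine acts as an item that occupies one slot. This section describes which collections of items fit on the machines.

Let $k\ge16$ be a power of two, let $\delta=1/k$, and assume $m\le kn$. We use the grid
\[
\G=\{a2^e : a,e\in\Z,\ k\le a<2k\}.
\]
It contains all powers of two and the integers $1,\dots,k$. Consecutive elements differ by a factor of at most $1+\delta$. Its elements that are at least $k$ are integers, and those that are at least $\delta^2$ are multiples of $\delta^3$. Put $\Q=\G\cap[\delta^2,1]$, so that $|\Q|=O(k\log k)$.

We are given at most $n$ \emph{tiny items} with sizes in $\G\cap[\delta^2/n,\delta^2]$. For $y\in\Z_{\ge0}^{\Q}$, an \emph{$\alpha$-packing of $y$} assigns the tiny items, together with $y_q$ further items of each size $q\in\Q$, to the machines. Machine $i$ must receive at most $c_i$ items, of total size at most $\alpha$. The vector $y$ is a variable, since we do not know in advance how the classes are divided.

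\subsection{A Criterion for Small Items}

We first recall a rounding lemma of Shmoys and Tardos~\cite{ShmoysTardos}.

\begin{lemma}\label{lem:round}
Consider items of sizes $q_j\le\eta$ and numbers $z_{ij}\ge0$ with $\sum_iz_{ij}=1$. In polynomial time we can assign each item $j$ to a machine $i$ with $z_{ij}>0$, so that machine $i$ receives at most $\lceil\sum_jz_{ij}\rceil$ items, of total size at most $\sum_jq_jz_{ij}+\eta$.
\end{lemma}

\begin{proof}
Give machine $i$ a sequence of $\lceil\sum_jz_{ij}\rceil$ cells of capacity one. Fill them consecutively with the fractions $z_{ij}$, in order of nonincreasing $q_j$. This is a fractional matching of all items to cells, so its support contains an integral one. The item in the first cell has size at most $\eta$. The item in any later cell is no larger than the average size in the preceding cell, which was full. Summing over the cells gives the bound.
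\end{proof}

\begin{lemma}\label{lem:criterion}
Consider items of sizes $q_j\in(0,\delta]$, integers $\kappa_i\ge0$, numbers $\rho_i\ge0$, and the inequality
\begin{equation}\label{eq:crit}
\sum_j\min\{t,q_j\}\le\sum_i\min\{\kappa_it,\rho_i\}.
\end{equation}
If some assignment gives each machine $i$ at most $\kappa_i$ items and load at most $\rho_i$, then \eqref{eq:crit} holds for all $t>0$. Conversely, if \eqref{eq:crit} holds whenever $t$ is an item size, then we can find in polynomial time an assignment with at most $\kappa_i$ items and load at most $\rho_i+\delta$ on each machine $i$.
\end{lemma}

\begin{proof}
For the first claim, the items on machine $i$ contribute at most $\kappa_it$ and at most $\rho_i$ to the left side.

For the converse, Lemma~\ref{lem:round} shows that it suffices to find $z\ge0$ with $\sum_iz_{ij}=1$, $\sum_jz_{ij}\le\kappa_i$ and $\sum_jq_jz_{ij}\le\rho_i$. If there is no such $z$, Farkas' lemma gives $a_i,b_i\ge0$ with
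\[
\sum_j\varphi(q_j)>\sum_i(a_i\kappa_i+b_i\rho_i),\qquad\text{where }\varphi(q)=\min_i(a_i+b_iq).
\]
The function $\varphi$ is nonnegative, nondecreasing and concave on $[0,\infty)$. Let $\psi$ interpolate linearly between $(0,0)$ and the points $(q_j,\varphi(q_j))$, and be constant after the largest size. Then $\psi$ is nondecreasing and concave, and $\psi\le\varphi$. Hence $\psi(q)=\sum_t\omega_t\min\{t,q\}$ with $\omega_t\ge0$, where $t$ ranges over the item sizes. Adding the inequalities \eqref{eq:crit} with weights $\omega_t$ gives
\[
\sum_j\varphi(q_j)=\sum_j\psi(q_j)\le\sum_{i:\kappa_i>0}\kappa_i\,\psi(\rho_i/\kappa_i)\le\sum_i(a_i\kappa_i+b_i\rho_i),
\]
a contradiction.
\end{proof}

Call an item \emph{big} if its size exceeds $\delta$. A \emph{configuration} $K$ is a multiset of big sizes from $\Q$ with total size $h(K)\le1$. It has $K_q$ elements of size $q$, and $|K|<k$ elements in all. The sizes of the items that are not big lie in the set of \emph{thresholds} $\Theta=\G\cap[\delta^2/n,\delta]$. For $t\in\Theta$, put $h_t(K)=h(K)-|K|t\in[0,1]$, and define the \emph{loss} and the \emph{budget}
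\begin{align*}
\ell_t(c,K)&=\bigl(h_t(K)-(1-ct)^+\bigr)^+,\\
\beta_t(y)&=\sum_i\min\{c_it,1\}-\sum_{j\text{ tiny}}\min\{t,q_j\}-\sum_{q\in\Q}\min\{t,q\}\,y_q .
\end{align*}
The loss lies in $[0,1]$ however large $c$ is. This is what keeps our coefficients small.

\begin{lemma}\label{lem:loss}
Let the big items of $y$ be placed in configurations $K_1,\dots,K_m$ with $|K_i|\le c_i$.
\begin{enumerate}
\item[(a)] If this placement extends to a $1$-packing, then $\sum_i\ell_t(c_i,K_i)\le\beta_t(y)$ for all $t\in\Theta$.
\item[(b)] If $\sum_i(\ell_t(c_i,K_i)-3\delta)^+\le\beta_t(y)$ for all $t\in\Theta$, then it can be extended to a $(1+4\delta)$-packing in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:criterion} to the remaining items, with $\kappa_i=c_i-|K_i|$ and $\rho_i=\alpha-h(K_i)$. After adding $t\sum_i|K_i|$ to both sides, \eqref{eq:crit} reads
\[
\sum_{\text{all items }j}\min\{t,q_j\}\le\sum_i\min\{c_it,\ \alpha-h_t(K_i)\}.
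\]
Distinguishing $ct\ge1$ from $ct<1$ shows that
\[
\min\{ct,1-h_t(K)\}=\min\{ct,1\}-\ell_t(c,K).
\]
With $\alpha=1$ this proves (a). The identity also shows that $\min\{ct,1\}-(\ell_t(c,K)-3\delta)^+$ is at most $1+3\delta-h_t(K)$, and this quantity is clearly at most $ct$. With $\alpha=1+3\delta$ this proves (b).
\end{proof}

\subsection{A Formulation with Few Rows}

\paragraph{Rounding the losses.}
The \emph{type} $\bar c_i$ of machine $i$ is $\min\{c_i,k^2\}$ rounded down to $\G$. There are $O(k\log k)$ types. Since $|K|<k$, we have $|K|\le c_i$ if and only if $|K|\le\bar c_i$. A machine is \emph{wide} if $c_i\ge k^2$, and a threshold is \emph{low} if $t<\delta^2$. We define integers $\lambda_t(i,K)\ge0$ such that
\begin{equation}\label{eq:lambda}
(\ell_t(c_i,K)-3\delta)^+\le\delta\,\lambda_t(i,K)\le\ell_t(c_i,K).
\end{equation}

If $i$ is not wide or $t$ is not low, let $\lambda_t(i,K)=\lfloor k\,\ell_t(\bar c_i,K)\rfloor$. In this case
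\[
0\le(1-\bar c_it)^+-(1-c_it)^+\le\delta .
\]
Indeed, $\bar c_i\le c_i\le(1+\delta)\bar c_i$ if $i$ is not wide, and otherwise both terms vanish. So \eqref{eq:lambda} holds.

If $i$ is wide and $t$ is low, let
\begin{equation}\label{eq:count}
\lambda_t(i,K)=\bigl|\{a\in[k] : (1-c_it)^++\delta\le a\delta\le h(K)-\delta\}\bigr|.
\end{equation}
Put $g=h(K)-(1-c_it)^+$. We are counting the multiples of $\delta$ in an interval of length $g-2\delta$, so $(g-3\delta)^+\le\delta\lambda_t(i,K)\le(g-\delta)^+$. As $|K|t\le\delta$, we also have $(g-\delta)^+\le\ell_t(c_i,K)\le g^+$. Again \eqref{eq:lambda} follows.

The sum of the numbers \eqref{eq:count} is governed by only $k$ quantities. Given configurations $K_i$, let $H_a$ be the number of wide machines with $h(K_i)\ge(a+1)\delta$. Let $R_a(t)$ be the number of wide machines with $(1-c_it)^+>(a-1)\delta$. The index $a$ is counted in \eqref{eq:count} exactly for the machines that belong to the first set and not to the second. Thus, for low $t$,
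\begin{equation}\label{eq:sorted}
\sum_{i\text{ wide}}\lambda_t(i,K_i)\ge\sum_{a\in[k]}(H_a-R_a(t))^+ .
\end{equation}
Order the wide machines by nondecreasing $c_i$, and call the placement \emph{sorted} if $h(K_i)$ is nonincreasing in this order. Both sets are then initial segments of the order. So a sorted placement satisfies \eqref{eq:sorted} with equality, for all low $t$ at once.

\paragraph{Setting up the constraints.}
Let $m_c$ be the number of machines of type $c$. For $|K|\le c$, the variable $x_{c,K}\in\Z_{\ge0}$ counts the machines of type $c$ with configuration $K$. Each $H_a$ is then a sum of variables $x_{k^2,K}$. We require
\begin{align}
\sum_Kx_{c,K}&=m_c &&\text{for each type }c,\label{eq:c1}\\
\sum_{c,K}K_q\,x_{c,K}&=y_q &&\text{for each big }q\in\Q,\label{eq:c2}\\
\sum_{c,K}\lfloor k\ell_t(c,K)\rfloor x_{c,K}&\le k\beta_t(y) &&\text{for }t\in\Theta\text{ not low},\label{eq:c3}\\
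\sum_{c<k^2,\,K}\lfloor k\ell_t(c,K)\rfloor x_{c,K}+\sum_{a\in[k]}(H_a-R_a(t))^+&\le k\beta_t(y) &&\text{for }t\in\Theta\text{ low}.\label{eq:c4}
\end{align}
A $1$-packing of $y$ gives a solution, by Lemma~\ref{lem:loss}(a), \eqref{eq:lambda} and \eqref{eq:sorted}. Conversely, given a solution, distribute its configurations among the machines of each type so that the placement is sorted. The left sides of \eqref{eq:c3} and \eqref{eq:c4} then equal $\sum_i\lambda_t(i,K_i)$. By \eqref{eq:lambda} and Lemma~\ref{lem:loss}(b) we obtain a $(1+4\delta)$-packing.

\paragraph{Reducing the number of rows.}
The constraints \eqref{eq:c4} are nonlinear, and their number grows with $n$. Two guesses remove both problems.

First, guess $Y\in\{0,\dots,mk^2\}$ and add the constraint $\sum_qy_q=Y$. Every $y$ that has a $1$-packing satisfies this for some such $Y$. For low $t$ we have $\sum_q\min\{t,q\}y_q=tY$, so $\beta_t(y)$ becomes a constant.

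Second, for each $a\in[k]$ guess two consecutive elements $L_a<U_a$ of the set $\{0,m+1\}\cup\{R_a(t):t\text{ low}\}$, and add the constraints $L_a\le H_a\le U_a$. Put $A(t)=\{a:R_a(t)\le L_a\}$. For $a\notin A(t)$ we have $R_a(t)\ge U_a$, and therefore
\[
\sum_{a\in[k]}(H_a-R_a(t))^+=\sum_{a\in A(t)}(H_a-R_a(t)).
\]
Now \eqref{eq:c4} is linear.

Only $O(k\log k)$ thresholds exceed $\delta^3$, and we keep their rows. If $t\le\delta^3$ and $c<k^2$, then $\ell_t(c,K)\le ct<\delta$. For such $t$ the first sum in \eqref{eq:c4} vanishes, and the row is just an upper bound on $\sum_{a\in A(t)}H_a$. Since $R_a(t)$ is nonincreasing in $t$, the sets $A(t)$ form a chain. At most $k+1$ of them are distinct, and for each we keep only the strongest bound.

This leaves $O(k\log k)$ rows. Multiplying \eqref{eq:c3} by $k^2$ makes the coefficients of $y$ integral. We move all variables to the left and all constants to the right, round the right sides of the inequalities down, and add slack variables.

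There are at most $(mk^2+1)(|\Theta|+1)^k$ guesses. This number is $k^{O(k)}n^{O(1)}$, because $|\Theta|=O(k\ln(kn))$ and $(\ln(kn))^k\le k!\cdot kn$. There are at most $(|\Q|+1)^k$ configurations. We have proved the following.

\begin{theorem}\label{thm:pack}
In time $k^{O(k)}|I|^{O(1)}$ we can construct a family of integral systems $Dy+Ex=f$. Each has $O(k\log k)$ rows, $k^{O(k)}$ columns, matrix entries of absolute value $k^{O(1)}$, and $\|f\|_\infty\le(kn)^{O(1)}$. Moreover:
\begin{enumerate}
\item[(a)] If $y$ has a $1$-packing, then some system has a nonnegative integer solution $(y,x)$ with entries at most $(kn)^{O(1)}$.
\item[(b)] From any nonnegative integer solution $(y,x)$ of any of the systems, a $(1+4\delta)$-packing of $y$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

\section{EPTAS for CCS}\label{sec:eptas}

Choose $k=1/\delta$ proportional to $1/\eps$ and large enough that the factors $1+O(\delta)$ below are at most $1+\eps$. In the splittable and non-preemptive cases we use dual approximation~\cite{HS}. For a guess $T$, our procedure either rejects or returns a schedule of makespan $(1+O(\delta))T$, and it does not reject if $T\ge\OPT$. Since $P/m\le\OPT\le P$, it suffices to try the $O(k\log(2m))$ values $T\in\G\cap[P/m,2P]$ and keep the best schedule.

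For a fixed guess, scale the processing times so that $T=1-6\delta$. Call class $u$ \emph{tiny} if $P_u<\delta^2$, and \emph{regular} otherwise. A tiny class becomes a tiny item, whose size is $\max\{P_u,\delta^2/n\}$ rounded up to $\G$. Taking the maximum adds at most $\delta^2$ to any machine load, and rounding costs a factor of at most $1+\delta$.

\subsection{Splittable Case}

\paragraph{Handling a large number of machines.}
Suppose $m\ge kC$, and put $T_0=P/(m-C)$. Spread each class $u$ evenly over $\lceil P_u/T_0\rceil$ machines of its own. This uses at most $m$ machines and has makespan at most $T_0\le\OPT/(1-\delta)$. The schedule is described by $C$ machine counts. From now on we may thus assume $m<kC\le kn$.

\paragraph{Preprocessing.}
Reject if $P>m$. Divide each regular class $u$ into $\max\{1,\lfloor\delta P_u\rfloor\}$ equal \emph{parts}. There are at most $C+m$ parts. Their sizes lie in $[\delta^2,2k)$, and they are at least $k$ if the class has several parts. The \emph{demand} of a part of size $p$ is $(1-\delta)p$ rounded down to $\G$. There are $O(k\log k)$ different demands. A \emph{cover} of a demand $g$ is a vector $v\in\Z_{\ge0}^{\Q}$ with $g\le\sum_qqv_q\le g+1$.

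\begin{lemma}\label{lem:split}
If $\OPT\le T$, then we can choose a cover for each part such that the sum $y$ of these covers has a $1$-packing.
\end{lemma}

\begin{proof}
Cut each regular class into equal grains with size in $[\delta^2,2\delta^2)$, and regard each tiny class as one grain. For a grain $j$, let $z_{ij}$ be the fraction of its class that an optimal schedule puts on machine $i$. Lemma~\ref{lem:round} gives an assignment of whole grains with loads at most $T+2\delta^2$, in which no machine receives a new class.

On each machine, merge the grains of each regular class into one item and round its size up to $\G$. Replace the tiny classes by their items. The loads are now at most $(1+\delta)(T+3\delta^2)\le1$, so this is a $1$-packing.

The items of a regular class $u$ have total size at least $P_u$. If $u$ has one part, give it all of them. Otherwise its parts have a common size $p\ge k$. Serve them in turn, giving items to a part until it has total size at least $p-1\ge(1-\delta)p$. Each part takes less than $p$, so the items suffice. Finally, discard items until each part has an inclusion-minimal set that meets its demand. These sets are covers, and discarding items preserves the packing.
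\end{proof}

\paragraph{Setting up and solving the ILP.}
For each demand $g$ and each of its covers $v$, introduce a variable $w_{g,v}\in\Z_{\ge0}$. Require that $\sum_vw_{g,v}$ equal the number of parts with demand $g$. Add one of the systems of Theorem~\ref{thm:pack}, substituting $y=\sum_{g,v}w_{g,v}\,v$. We reject if the program is infeasible for every system. By Lemma~\ref{lem:split}, this does not happen if $\OPT\le T$.

A cover has entries $O(k^3)$. So each program has $O(k\log k)$ rows, $2^{O(k\log^2k)}$ columns, coefficients $k^{O(1)}$ and right-hand sides $(kn)^{O(1)}$. Theorem~\ref{thm:ew} solves it in time $2^{O(k\log^2k)}n^{O(1)}$.

\paragraph{Constructing the schedule.}
Theorem~\ref{thm:pack}(b) turns a solution into a $(1+4\delta)$-packing of $y$. Give each part the items of one chosen cover of its demand, and divide the part among these items in proportion to their sizes. An item grows by a factor of at most $(1+\delta)/(1-\delta)$. Each item holds a single class, so the class constraints are met, and the makespan is $(1+O(\delta))T$.

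\begin{theorem}\label{thm:split}
Splittable CCS with machine-dependent class slots has an approximation scheme with running time $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$.
\end{theorem}

\subsection{Non-Preemptive Case}

If $m\ge n$, it is optimal to give each job its own machine. So assume $m<n$.

\paragraph{Preprocessing.}
We partition each class into \emph{blocks}. A tiny class is one block. In a regular class, greedily gather the jobs shorter than $\delta^2$ into bundles with size in $[\delta^2,2\delta^2)$, leaving a remainder of size less than $\delta^2$. Each bundle, and each job of length at least $\delta^2$, is a block. There is at least one such block because $P_u\ge\delta^2$. Add the remainder to any one of them.

Round the block sizes of the regular classes up to $\G$, and reject if one exceeds $1$. Let $n^u_q$ be the number of blocks of class $u$ with rounded size $q\in\Q$. A \emph{module} is a nonzero vector $M\in\Z_{\ge0}^{\Q}$ with $\sum_qqM_q\le1$. Its \emph{size} $\Lambda(M)\in\Q$ is this sum rounded up to $\G$.

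\begin{lemma}\label{lem:nonpre}
If $\OPT\le T$, then the blocks of each regular class can be partitioned into modules such that the vector $y$, which counts all these modules by size, has a $1$-packing.
\end{lemma}

\begin{proof}
Start from an optimal schedule and the unrounded blocks. A block larger than $2\delta$ consists of a job $j$ with $p_j\ge\delta$ and possibly a remainder of size at most $\delta^2\le\delta p_j$. Put it on the machine of $j$. The schedule assigns the other blocks fractionally, and we round this assignment by Lemma~\ref{lem:round}. No machine receives a new class, and the loads are at most $(1+\delta)T+2\delta$.

Now form one module from the blocks of each regular class on each machine. After rounding the tiny classes, the blocks and the modules, each load is at most
\[
(1+\delta)^2\bigl((1+\delta)T+2\delta+\delta^2\bigr)\le(1+\delta)^2(1-2\delta)\le1 .
\]
In particular, the preprocessing did not reject.
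\end{proof}

\paragraph{Setting up the $N$-fold.}
Each regular class $u$ has a brick with one variable $w^u_M\in\{0,\dots,n\}$ per module, and the local equations
\[
\sum_MM_q\,w^u_M=n^u_q\qquad(q\in\Q).
\]
The global equations are one of the systems of Theorem~\ref{thm:pack}, with the substitution
\[
y_q=\sum_u\ \sum_{M:\Lambda(M)=q}w^u_M .
\]
The variables $x$, with the bounds from Theorem~\ref{thm:pack}(a), form one more brick. We pad the bricks with zero rows and columns to a common shape. By Lemma~\ref{lem:nonpre}, some system gives a feasible program if $\OPT\le T$.

\paragraph{Solving the $N$-fold.}
We have $r,s=O(k\log k)$, $\Delta=k^{O(1)}$, at most $n+1$ bricks, and $2^{O(k\log^2k)}$ variables per brick. Theorem~\ref{thm:nfold} therefore takes time $2^{O(k^3\log^4k)}n^{O(1)}$.

Alternatively, we can list all attainable vectors $y$. For one class, add modules one at a time, and record the counts of the blocks used and of the module sizes produced. This dynamic program has at most $(n+1)^{2|\Q|}$ states. Then add the resulting sets of vectors class by class; all sums lie in $\{0,\dots,n\}^{\Q}$. For each $y$ and each system, solve $Ex=f-Dy$ by Theorem~\ref{thm:ew}. The total time is $2^{O(k\log^2k)}n^{O(k\log k)}$, which is $n^{O(k\log k)}$ if $n\ge k$. If $n<k$, we instead try all $m^n\le n^k$ schedules.

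\paragraph{Constructing the schedule.}
Take the $(1+4\delta)$-packing of $y$ given by Theorem~\ref{thm:pack}(b). Replace its items by the chosen modules and the tiny classes, and the modules by the jobs in their blocks. All sizes were rounded up, so no load increases. Each item holds a single class, so the schedule is feasible.

\begin{theorem}\label{thm:nonpre}
Non-preemptive CCS with machine-dependent class slots has approximation schemes with running times $2^{O(\eps^{-3}\log^4(1/\eps))}|I|^{O(1)}$ and $n^{O(\eps^{-1}\log(1/\eps))}|I|^{O(1)}$.
\end{theorem}

If every class has one job, as in~\cite{CJLZ}, then only one vector $y$ is attainable, and the running time drops to $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$.

\subsection{Preemptive Case}

This case reduces exactly to the splittable one. As before, assume $m<n$. We use the open shop theorem of Gonzalez and Sahni~\cite{GS}. Given a nonnegative rational matrix $(z_{ij})$, it constructs in polynomial time a preemptive schedule in which job $j$ spends time $z_{ij}$ on machine $i$. The makespan of this schedule is the largest row or column sum.

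\begin{lemma}\label{lem:pre}
A splittable schedule of makespan $T'$ can be turned in polynomial time into a preemptive schedule of makespan $\max\{T',\max_jp_j\}$.
\end{lemma}

\begin{proof}
Let $z_{ij}$ be the amount of job $j$ on machine $i$. The largest row sum is $T'$, and the column sums are the $p_j$. The open shop schedule keeps the set of classes on every machine.
\end{proof}

The preemptive optimum is at least $\max_jp_j$ and at least the splittable optimum. So Theorem~\ref{thm:split} and Lemma~\ref{lem:pre} give the following.

\begin{theorem}\label{thm:pre}
Preemptive CCS with machine-dependent class slots has an approximation scheme with running time $2^{O(\eps^{-1}\log^2(1/\eps))}|I|^{O(1)}$.
\end{theorem}

\section{Lower Bounds}\label{sec:lb}

\subsection{All Three Cases}

The first bound follows from a padding argument that is also noted in~\cite{JL}.

\begin{theorem}\label{thm:lb1}
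Under the ETH, no variant of CCS has an approximation scheme with running time $2^{O((1/\eps)^{1-\gamma})}|I|^{O(1)}$ for any $\gamma>0$, even if all $c_i$ are equal.
\end{theorem}

\begin{proof}
Under the ETH, $P\|C_{\max}$ has no scheme with running time $2^{O((1/\eps)^{1-\gamma})}+|I|^{O(1)}$~\cite{CJZ}. Since $ab\le a^2+b^2$, the product of these two terms is excluded as well.

Take an instance of $P\|C_{\max}$ with $n$ jobs and $m\le n$ machines. Multiply its processing times by $n\lceil1/\eps\rceil$ and add $n(m-1)$ jobs of length one. Make every job a class of its own, and set $c_i=n$. There are as many classes as slots, so no job can use two machines. Filling the free slots of an optimal schedule with the new jobs increases its makespan by a factor of at most $1+\eps$. A scheme for any variant thus gives a $(1+\eps)^2$-approximation for $P\|C_{\max}$.
\end{proof}

\subsection{Non-Preemptive Case}

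We show that a single class can simulate a binary variable whose coefficients are exponential in the makespan.

\begin{lemma}\label{lem:reduction}
Given $A\in\{0,\dots,\Delta\}^{r\times N}$ with $\Delta\ge1$, and $b\in\Z^r$, we can construct a non-preemptive instance with all $c_i=2$, and an integer $T=O(r+\log\Delta)$, such that $\OPT\le T$ if and only if $Ax=b$ has a solution $x\in\{0,1\}^N$. The instance has $O(Nr\Delta)$ jobs. The construction takes time polynomial in $\Delta$ and the input length.
\end{lemma}

\begin{proof}
\emph{Normalization.} Let $d$ be the least positive even integer with $2^d\ge r\Delta$. Append $N$ zero columns to $A$. Then append a row that makes every column sum equal to $2^d$, with right side $b_{r+1}=N2^d-\sum_{i\le r}b_i$. Given the old equations, the new one says that exactly $N$ of the $2N$ variables equal one. The added columns always allow this, so solvability is unchanged. Let $a_i$ be the sum of row $i$. We may assume $0\le b_i\le a_i$ for all $i\in[r+1]$, since otherwise the answer is no.

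\emph{Jobs and bins.} Put $W=r+1+3d$. Each column $u\in[2N]$ becomes a class. For $e=0,\dots,d$, this class has $2^e$ \emph{tokens of level $e$}, of size $W+e$. For $i\in[r+1]$, it has $A_{iu}$ \emph{row jobs of index $i$}, of size $4W+i$. We create the following bins.
\begin{center}
\begin{tabular}{llll}
\toprule
Bin & Number & Capacity & Intended content\\
\midrule
root & $N$ & $W$ & a token of level $0$\\
link $e$ $(0\le e<d)$ & $N2^e$ & $3W+3e+2$ & tokens of levels $e,\ e+1,\ e+1$\\
on-bin $i$ & $b_i$ & $5W+i+d$ & a row job of index $i$, a token of level $d$\\
off-bin $i$ & $a_i-b_i$ & $4W+i$ & a row job of index $i$\\
\bottomrule
\end{tabular}
\end{center}
All capacities are below $6W$. Put $T=12W$. For each bin of capacity $g$, create a machine and a filler job of size $T-g>T/2$ that forms its own class. In a schedule of makespan at most $T$, each machine has exactly one filler, and so one slot is left. Hence $\OPT\le T$ if and only if the tokens and row jobs can be packed into the bins with at most one class per bin.

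\emph{Every packing has the intended contents.} Together, the intended contents comprise $2N\cdot2^e$ tokens of each level $e$ and $a_i$ row jobs of each index $i$. For level $d$ this uses $\sum_ib_i=N2^d$. These are exactly the jobs to be packed, so in any packing every bin is full.

Row jobs fit only into on-bins and off-bins, and at most one fits into each. Their number equals the number of these bins, so each of these bins has exactly one. An off-bin then has room less than $W$, so it has no token, and its row job has the intended index.

An on-bin has room strictly between $0$ and $2W$, so it has exactly one token. Taken together, the on-bins hold the intended row jobs. Their tokens therefore have average level $d$, and so all have level $d$. Thus each on-bin has its intended content. The same is clear for the root bins.

A link bin holds exactly three tokens, since $2(W+d)<3W$ and its capacity lies between $3W$ and $4W$. In link $e$ the three levels sum to $3e+2$. Among integer triples with this sum, $\{e,e+1,e+1\}$ is the only one that minimizes the sum of squares. Taken together, the link bins hold the intended tokens, so the total of their squared levels is the sum of these minima. Hence every link bin has its intended content.

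\emph{A packing gives a solution.} Consider a packing with one class per bin, and fix a class $u$. For $e<d$, let $\xi_e$ be the number of link-$e$ bins that it uses. Let $\xi_d$ be the number of on-bins that it uses. Counting its tokens level by level gives
\[
\xi_0\in\{0,1\},\qquad 2\xi_{e-1}+\xi_e=2^e\quad(1\le e\le d).
\]
Put $x_u=\xi_0$. By induction, $\xi_e=2^ex_u$ for even $e$, and $\xi_e=2^e(1-x_u)$ for odd $e$. Thus $\xi_d=2^dx_u$. The class has exactly $2^d$ row jobs, so all of them are in on-bins if $x_u=1$, and none are if $x_u=0$. Counting the on-bins of index $i$ gives $\sum_uA_{iu}x_u=b_i$.

\emph{A solution gives a packing.} A class with $x_u=1$ takes $2^e$ link-$e$ bins for each even $e<d$, and on-bins for its row jobs. A class with $x_u=0$ takes a root bin, $2^e$ link-$e$ bins for each odd $e<d$, and off-bins for its row jobs. In both cases the intended contents are exactly the jobs of the class. There are $N$ classes of each kind and $Ax=b$, so exactly the available bins are used.
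\end{proof}

\begin{theorem}\label{thm:lb2}
Under the ETH, non-preemptive CCS has no approximation scheme with running time $2^{o(1/\eps^2)}|I|^{o(1/\eps)}$, even if all $c_i=2$.
\end{theorem}

\begin{proof}
Consider a 3-SAT formula whose numbers of variables and clauses sum to $S$. By the sparsification lemma~\cite{IPZ}, the ETH excludes deciding satisfiability in time $2^{o(S)}$.

Introduce a binary variable for each literal, with the equations $x+\bar x=1$. For each clause, require that its literals and two new binary variables sum to $3$. This gives $S$ equations with $0/1$ coefficients in at most $2S$ variables, and both sides of each equation always lie in $\{0,\dots,5\}$.

Put $g=\lceil\sqrt S\rceil$, and divide the equations into at most $g$ groups of at most $g$. Add the equations of each group with weights $1,6,6^2,\dots$. Base-$6$ representations are unique, so the new system is equivalent. It has $r\le g$ rows and $\Delta\le6^g$.

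Lemma~\ref{lem:reduction} gives an instance with $T=O(\sqrt S)$ and $|I|=2^{O(\sqrt S)}$. Makespans are integers, so a scheme run with $\eps=1/(2T)$ decides whether $\OPT\le T$. A scheme with the stated running time would do this in time $2^{o(S)}$.
\end{proof}

\section{Open Questions}\label{sec:open}

The main remaining question is whether the non-preemptive case has a scheme with running time $2^{\eps^{-2}\log^{O(1)}(1/\eps)}|I|^{O(1)}$, which would match Theorem~\ref{thm:lb2}. The cubic exponent enters our algorithm only through the term $r^2s$ in Theorem~\ref{thm:nfold}. For bounded integer programs with $r$ rows, Chen, Mao and Zhang~\cite{CMZ} recently reduced the exponent of $\Delta$ from $O(r^2)$ to $O(r)$. A corresponding $N$-fold algorithm, with parameter dependence $(rs\Delta)^{O((r+s)^2)}$, would close our gap.

It would also be interesting to let the machines differ in both speed and number of slots. Our rounding relies on a common capacity, and Lemma~\ref{lem:pre} relies on equal speeds.

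\end{document}
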